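\documentclass[amsmath,amssymb,aps,prd,a4paper]{revtex4}
\begin{document}

\title{Exact ordering of the diffractive dips in exclusive $\rho$ and $J/\Psi$ photoproduction\\ in ultraperipheral $pO$ and $OO$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipole models predict that the diffractive dips in exclusive vector meson production move to smaller $|t|$ at higher energy and for lighter mesons. This behaviour has so far been found numerically, one model at a time. In this paper we prove it for whole classes of models, to all orders in multiple scattering. For oxygen, with a Woods--Saxon or shell-model density, the first zero of the Glauber--Gribov amplitude decreases strictly with the dipole cross section at every opacity. With Gaus-LC wave functions, the $\rho$ dip precedes the $J/\Psi$ dip at equal $x$ for any dipole cross section that grows with the dipole size and stays below 180 mb. Both dips recede with energy in any such model with geometric scaling. For the IP-Sat proton without the non-forward phase, we show that there are infinitely many dips for any wave function and gluon density. For a class of overlaps that includes the nonrelativistic quarkonium limit, all of them move monotonically, and we obtain sharp bounds on the position and speed of the first.
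\end{abstract}

\maketitle

\section{Introduction}

In July 2025 the Large Hadron Collider (LHC) delivered $pO$ collisions at 9.62 TeV and $OO$ collisions at 5.36 TeV \cite{run}. Ultraperipheral events in these samples probe high-energy QCD in a target intermediate between the proton and lead. The $t$-distribution of exclusive vector meson photoproduction is of special interest, because non-linear effects change the transverse profile of the target and displace the diffractive dips.

Gon\c{c}alves, Moreira and Santana \cite{GMS} computed this distribution for $pO$ and $OO$ collisions with two dipole models and two wave functions. They found that the first dip lies at smaller $|t|$ for the $\rho$ than for the $J/\Psi$, and at smaller $|t|$ for $Y=3$ than for $Y=0$. Armesto and Rezaeian had identified these trends as a signature of saturation in the proton \cite{AR}. Related shifts appear in Refs.~\cite{KT,GNS,MSS,NO}. Predictions for oxygen now also exist in collinear factorization at next-to-leading order \cite{Eskola}, in the hot-spot model \cite{Cepila}, and with JIMWLK evolution and {\it ab initio} nuclear configurations \cite{MRSSZ}.

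All of these results are numerical, so they do not tell us which features survive a change of model. In elastic hadron scattering, the multiple dips of eikonal amplitudes and their movement have long been studied by asymptotic and numerical methods \cite{AD,CY}. Rigorous lower bounds on the first zero are known for monotone profiles \cite{AS}. We know of no proof that the dips move monotonically. The usual argument, that a more opaque target looks larger, is not enough: we show below that an increase of the dipole cross section can move the dip outwards.

In this paper we give such proofs within the formalism of Ref.~\cite{GMS}. For the proton we treat all dips (Theorems 1 and 2). For oxygen we treat the first dip, keeping the non-forward phase and without choosing a parametrization of the dipole--proton cross section (Theorems 3 and 4 and the Corollary). Our tools are classical: Descartes' rule of signs, variation-diminishing transformations and likelihood-ratio ordering \cite{PS,Karlin}. Every number we derive is the value of a closed expression or of a tabulated Bessel function.

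The formalism is reviewed in Section II. Section III contains the statements and their proofs, and Section IV summarizes them.

\section{Formalism}

For a meson $V$ of rapidity $Y$, the cross section is a sum over the two possible photon emitters,
\begin{equation}
\frac{d\sigma}{dY\,dt}=\left[n_{h_1}\frac{d\sigma}{dt}(\gamma h_2\to Vh_2)\right]_{\omega_L}+\left[n_{h_2}\frac{d\sigma}{dt}(\gamma h_1\to Vh_1)\right]_{\omega_R}. \label{upc}
\end{equation}
Here $n_h$ is the photon flux, and the two photon energies $\omega_{L,R}$ correspond to $x=M_Ve^{\pm Y}/\sqrt{s_{NN}}$. In the dipole picture $d\sigma/dt=|{\cal A}|^2/16\pi$ with $t=-\Delta^2$. After the angular integrations, the amplitude of Ref.~\cite{GMS} is
\begin{align}
{\cal A}(x,\Delta)&=4\pi i\int dr\,W(r,\Delta)\int_0^\infty db\,b\,J_0(\Delta b)\,{\cal N}_h(x,r,b), \label{amp}\\
W(r,\Delta)&=2\pi r\int_0^1dz\,(\Psi^{V*}\Psi)_T\,J_0\big((1-2z)r\Delta/2\big).
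\end{align}
The Bessel function in $W$ comes from the non-forward phase. By a {\it dip} we mean a zero of ${\cal A}$ at $\Delta>0$.

For the proton we use the IP-Sat amplitude \cite{KT,KMW},
\begin{equation}
{\cal N}_p=1-\exp\big[-\Omega\,e^{-b^2/2B}\big],\qquad \Omega(x,r)=\frac{\pi r^2\alpha_s\,xg}{4N_cB}. \label{ipsat}
\end{equation}
For oxygen we use the Glauber--Gribov amplitude
\begin{equation}
{\cal N}_O=1-e^{-\lambda T(b)},\qquad \lambda=\tfrac12\sigma_{dp}(x,r), \label{gg}
\end{equation}
where the thickness $T$ is normalized to $A=16$. The dipole--proton cross section $\sigma_{dp}$ is left unspecified.

For the Gaus-LC wave function \cite{KMW}, the substitution $v=|1-2z|$ gives
\begin{align}
rW&\propto r^2e^{-r^2/2R_V^2}\,H,\qquad H=2m^2R_V^2\,K_0(y)\,U_2(X)+yK_1(y)\,U_4(X), \label{glc}\\
U_k(X)&=\int_0^1dv\,(1-v^k)\,J_0(vX/2),\qquad y=mr,\qquad X=r\Delta .
\end{align}
The parameters $(m,R_V^2)$ are $(0.14\ {\rm GeV},\,21.9\ {\rm GeV}^{-2})$ for the $\rho$ and $(1.4\ {\rm GeV},\,6.5\ {\rm GeV}^{-2})$ for the $J/\Psi$. We keep dipoles with $r\le3.75$ fm. At that size the Gaussian factor of the $\rho$ is already below $e^{-8}$.

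Two known facts will be used repeatedly. First, a nontrivial real combination of $M$ distinct real exponentials has at most $M-1$ real zeros, counted with multiplicity \cite{PS}. Second, the ratio $h(y)=yK_1(y)/K_0(y)$ obeys \cite{Segura}
\begin{equation}
y<h(y)\le\tfrac12+\sqrt{\tfrac14+y^2}. \label{seg}
\end{equation}

\section{Results}

We begin with the properties of the overlap that will be needed for oxygen. Throughout, $\bar q=1.6$ fm$^{-1}$, so that $\bar q^{\,2}<0.1$ GeV$^2$.

\medskip\noindent{\bf Lemma 1.} {\it For $\Delta\le\bar q$ and $0<r\le3.75$ fm, the overlaps (\ref{glc}) have the following properties: (a) $W>0$; (b) $\ln(rW)$ is strictly concave in $\ln r$; (c) $W_\rho/W_{J/\Psi}$ is strictly increasing in $r$.}

\medskip\noindent{\it Proof.} A prime denotes $d/d\ln r$, and $X\le6$. The mean of $v^2$ with weight $1-v^k$ is at most $5/21$ for $k=2,4$. Since $J_0(w)\ge1-w^2/4$, we have $U_k(X)\ge0.464\,U_k(0)$, which proves (a). Put $\theta_k=-\ln U_k$. The bounds $0\le J_1(w)\le w/2$ for $w\le3$ and $|J_0|\le1$ give
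\begin{equation}
0\le\theta_k'\le0.065X^2,\qquad \theta_k''\ge-0.13X^2. \label{theta}
\end{equation}

Let $d=h'=h^2-y^2$. By Eq.~(\ref{seg}), $0<d\le h$. The $K_1$ term makes up a fraction $p=h/(c+h)$ of $H$, where $c=2m^2R_V^2U_2/U_4$. Differentiation gives
\begin{align}
(\ln H)'&=-S-(1-p)\theta_2'-p\,\theta_4',\\
(\ln H)''&=E-(1-p)\theta_2''-p\,\theta_4''+p(1-p)\big(2\epsilon d/h+\epsilon^2\big),
\end{align}
with $\epsilon=\theta_2'-\theta_4'$ and
\begin{equation}
S=\frac{ch+y^2}{c+h},\qquad E=-\frac{\partial S}{\partial\ln y}\bigg|_c=-d+2p\,\frac{hd-y^2}{h}-p^2\frac{d^2}{h^2}.
\end{equation}
If $hd\le y^2$, then $E<0$. Otherwise the maximum of $E$ over $p$ is $-d+(hd-y^2)^2/d^2$. This is also negative, because
\[
hd-y^2-d^{3/2}=(h-\sqrt d)(d-h-\sqrt d)<0 .
\]
Equation (\ref{theta}) now gives $(\ln H)''\le0.21X^2$. Hence $(\ln rW)''\le-2r^2/R_V^2+0.21\,r^2\Delta^2<0$, which is (b).

The function $S$ increases with $c$ since $h>y$, and with $y$ since $E<0$. Both $c$ and $y$ are smaller for the $\rho$. Therefore, with $r$ in GeV$^{-1}$,
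\[
\big(\ln W_\rho/W_{J/\Psi}\big)'\ge\big(1/6.5-1/21.9-0.0065\big)\,r^2>0 .\qquad\square
\]

Let us turn to the $\gamma p$ term of $pO$ collisions. Here we drop the non-forward phase, which is exact for a wave function concentrated at $z=1/2$. With $u=b^2/2B$ and $\tau=B|t|/2$, the amplitude is proportional to
\begin{equation}
F(\tau)=\int_0^\infty du\,N(u)\,J_0(2\sqrt{\tau u}),\qquad N(u)=\int dr\,W(r)\,\big[1-\exp(-\Omega e^{-u})\big]. \label{Fp}
\end{equation}
In the linear approximation $F\propto e^{-\tau}$, and there is no dip.

\medskip\noindent{\bf Theorem 1.} {\it Let $\Omega(r)\ge0$, and let $W$ be real, possibly with nodes, with $\int dr\,|W|(1+\Omega)<\infty$. Unless $F$ vanishes identically, it changes sign infinitely often.}

\medskip\noindent{\it Proof.} We adapt the L\'evy--Raikov argument for analytic characteristic functions \cite{Lukacs}. The function $N$ is analytic and bounded in the strip $|{\rm Im}\,u|<\pi/2$, where ${\rm Re}\,e^{-u}>0$. For $u\ge0$, $N$ and all its derivatives are $O(e^{-u})$. Thus $F$ is entire and decays faster than any power of $\tau$, and $N(u)=\int_0^\infty d\tau\,F\,J_0(2\sqrt{\tau u})$.

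Suppose that $F$ has one sign for $\tau>\tau_*$, say $F\ge0$. The part of the last integral with $\tau>\tau_*$ differs from $N$ by an entire function, so it continues analytically to the strip. Its Taylor coefficients in $y=-u$ are $\int_{\tau_*}^\infty d\tau\,F\tau^n/(n!)^2\ge0$. By Pringsheim's theorem, a finite radius of convergence would require a singularity at some $y>0$, and there is none. Summing the series, we get
\[
\int_{\tau_*}^\infty d\tau\,F\,I_0(2\sqrt{\tau y})=N(-y)-\int_0^{\tau_*}d\tau\,F\,I_0(2\sqrt{\tau y})=O\big(e^{2\sqrt{\tau_*y}}\big)
\]
as $y\to\infty$. The left side grows faster unless $F=0$ for all $\tau>\tau_*$. In that case $F\equiv0$. $\square$

\medskip
To follow the dips, we assume that $W\ge0$ and that the opacity factorizes as $\Omega=e^s\,\omega(r)$. We write $\langle\cdot\rangle$ for the normalized average with weight $W$, and require
\begin{equation}
\langle\omega^p\rangle=e^{cp}\prod_i\frac{e^{p/\beta_i}}{1+p/\beta_i}\quad(p\ge0),\qquad \beta_i>0,\qquad\sum_i\beta_i^{-2}<\infty. \label{class}
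\end{equation}
Equivalently, $\ln\omega$ is distributed as $c+\sum_i(1-E_i)/\beta_i$, where the $E_i$ are independent unit exponential variables. The empty product describes a dipole of fixed size.

By the Weierstrass product for $\Gamma$, Eq.~(\ref{class}) holds for $\Omega=C(x)\,r^{2\gamma}$, with any $\gamma>0$, and any integrable weight $r^ae^{-r^2/R^2}$ or $r^aK_\nu(\varepsilon r)$. In particular, the nonrelativistic quarkonium limit has $z=1/2$ and $W\propto rK_0(\varepsilon r)$, with $\varepsilon^2=m^2+Q^2/4$. In this case
\begin{equation}
e^s=C(x)\,\varepsilon^{-2\gamma},\qquad\langle\omega^p\rangle=4^{\gamma p}\,\Gamma(1+\gamma p)^2 . \label{nr}
\end{equation}

\noindent{\bf Theorem 2.} {\it Under Eq.~(\ref{class}) all dips $|t_1|<|t_2|<\dots$ are simple zeros, and $d|t_n|/ds<0$ for every $n$ and every $s$. The first dip satisfies}
\begin{equation}
-\frac{d|t_1|}{ds}\le\frac4B,\qquad |t_1|\ge\frac4B\,\ln\frac{4\langle\Omega\rangle}{\langle\Omega^2\rangle}. \label{speed}
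\end{equation}
{\it Both bounds are sharp in the dilute limit $s\to-\infty$.}

\medskip\noindent{\it Proof.} The profile $N$ depends only on $s-u$, and $\partial_u\partial_\tau J_0(2\sqrt{\tau u})=-J_0(2\sqrt{\tau u})$. An integration by parts then gives $\partial_s\partial_\tau F=-F$. Define $F_k=\partial_s^kF$ and $F_{-k}=(-\partial_\tau)^kF$ for $k\ge0$. For every integer $k$,
\begin{equation}
\partial_sF_k=F_{k+1},\qquad\partial_\tau F_k=-F_{k-1}. \label{chain}
\end{equation}
A simple zero of $F_0$ moves with velocity $d\tau/ds=F_1/F_{-1}$. We shall prove that, for $\tau>0$,
\begin{equation}
F_k=0\quad\Longrightarrow\quad F_{k-1}F_{k+1}<0. \label{key}
\end{equation}

{\it Step 1: finite sums.} Keep $L$ factors in Eq.~(\ref{class}), and replace $\exp(-\Omega e^{-u})$ by $(1-\Omega e^{-u}/M)^M$. Then
\begin{equation}
F_k=\sum_{n=1}^M(-1)^{n+1}\binom Mn\frac{\zeta^n\,e^{-\tau/n}}{\prod_{i\le L}(1+n/\beta_i)}\;n^{k-1},\qquad \zeta=\frac1M\exp\Big(s+c+\sum_{i\le L}\beta_i^{-1}\Big). \label{fin}
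\end{equation}
We take $M\ge3$ so large that $\zeta<1$. Let ${\cal V}$ be the number of sign changes of the sequence $(F_k)_{k\in\mathbb Z}$. As a function of real $k$, the sum (\ref{fin}) has at most $M-1$ zeros, so ${\cal V}\le M-1$.

For $L=0$, $\tau=0$ and $k\ge1$ we have $F_k=(\zeta\partial_\zeta)^{k-1}[1-(1-\zeta)^M]$. When $\zeta$ is just below 1, the entries $F_2,\dots,F_{M+1}$ alternate in sign. In this special case ${\cal V}=M-1$.

Multiplying the $n$th term by $1+\delta n$ or $1+\delta/n$, with $\delta>0$, replaces $F_k$ by $F_k+\delta F_{k\pm1}$. This cannot increase ${\cal V}$. By taking limits, neither can multiplication by $e^{\delta n}$ or $e^{\delta/n}$. These operations turn any sequence (\ref{fin}) into the special one. Hence ${\cal V}=M-1$ always. A violation of Eq.~(\ref{key}) would give more than $M-1$ real zeros in $k$, so Eq.~(\ref{key}) holds for the finite sums.

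{\it Step 2: the limit.} Let $M\to\infty$ and then $L\to\infty$. Each $F_k$ converges locally uniformly in $(s,\tau)$. For the first limit this follows from dominated convergence of the series. For the second, the truncated $\omega$ converges in mean, and the fixed-size $F_k$ is Lipschitz in $\omega$.

Suppose that the limit had $F_k=0$ and $F_{k-1}F_{k+1}>0$ at some point. Since $\partial_sF_k\ne0$ there, the finite sums would show the same pattern at a nearby point. This pattern is therefore excluded.

It remains to exclude a run of $m\ge2$ zeros, $F_{l+1}=\dots=F_{l+m}=0$, at a point $(s_0,\tau_0)$. The $F_k$ are analytic in $(s,\tau)$. A run extending to $k=+\infty$ would make some $F_k$ vanish for all $s$, whereas $F_k\sim\langle\omega\rangle e^{s-\tau}$ as $s\to-\infty$. A run extending to $k=-\infty$ would make $F$ a polynomial in $\tau$, contrary to Theorem 1. So we may assume that $c_-=F_l$ and $c_+=F_{l+m+1}$ are nonzero. At the point $(s_0-\xi,\tau_0-\eta)$, with small $\xi,\eta>0$, Eq.~(\ref{chain}) gives
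\[
F_{l+j}=c_-\frac{\eta^j}{j!}\,[1+o(1)]+c_+\frac{(-\xi)^{m+1-j}}{(m+1-j)!}\,[1+o(1)],\qquad0\le j\le m+1 .
\]
Choose $j\in\{1,2\}$ so that the two terms have opposite signs. Then $F_{l+j}$ vanishes at points arbitrarily close to $(s_0,\tau_0)$, where $\eta^j$ and $\xi^{m+1-j}$ are of the same order. At those points $F_{l+j-1}$ has the sign of $c_-$, and $F_{l+j+1}$ has the sign of $(-1)^{m-j}c_+$. These signs agree, which is the excluded pattern. This proves Eq.~(\ref{key}).

The dips are thus simple and move inwards. None reaches $\tau=0$, where $F>0$, and there are infinitely many for each $s$. The $n$th dip is therefore a smooth function on the whole $s$ axis.

{\it Step 3: the bounds.} Consider again a finite sum. At $\tau=0$ and for $k\le0$ we have $F_k=\int du\,N\,u^{|k|}/|k|!>0$. For very negative $k$ the term $n=1$ keeps $F_k$ positive on any bounded range of $\tau$. By Eq.~(\ref{key}), no $F_k$ with $k<0$ can then vanish before $F_0$ does. At the first dip, the entries with $k\ge1$ consequently form $M-1$ blocks of alternating sign, the first one negative.

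It follows that the differences $P_k=F_{k+1}-F_k$, for $k\ge0$, take $M-1$ alternating signs, starting with minus. Taking differences of $2^{-k}P_k$, we see that $Q_k=P_{k+1}-2P_k$, for $k\ge0$, takes $M-2$ alternating signs, starting with plus. But $Q_k$ is the sum (\ref{fin}) with an extra factor $(n-1)(n-2)$, so it has only $M-2$ terms. No further sign change is possible, and
\[
Q_{-1}=F_1+2F_{-1}\ge0 .
\]
This passes to the limit because the first zero $\tau_1$ is simple. Hence $-d\tau_1/ds\le2$.

Finally, let $\mu_n=\langle\omega^n\rangle$. Uniformly in $\tau\ge0$,
\[
F=\mu_1e^{s-\tau}-\tfrac14\mu_2e^{2s-\tau/2}+\tfrac1{18}\mu_3e^{3s-\tau/3}+O(e^{4s}).
\]
For $\tau\le-2s+{\rm const}$, the last two terms are $o(e^{s-\tau})$ as $s\to-\infty$. Thus $\tau_1+2s\to2\ln(4\mu_1/\mu_2)$. Since $\tau_1+2s$ is nondecreasing, this gives the second bound and the sharpness of both. $\square$

\medskip
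By Eq.~(\ref{nr}), every dip recedes when the gluon density grows, and when $m$ or $Q^2$ decreases at fixed $x$. These are the three trends reported in Ref.~\cite{AR}. For $B=4$ GeV$^{-2}$, the first dip moves by at most 1 GeV$^2$ when the gluon density grows by a factor $e$.

We now consider the oxygen target, which enters both $pO$ and $OO$ collisions. Its profile is not Gaussian, so a different argument is needed. Define
\begin{equation}
f(\lambda,\Delta)=\int_0^\infty db\,b\,J_0(\Delta b)\,n_\lambda\big(T(b)\big),\qquad n_\lambda(y)=\frac{1-e^{-\lambda y}}\lambda,\qquad n_0(y)=y .
\end{equation}
The amplitude of a single dipole is proportional to $\lambda f$, and $f(0,\Delta)$ is proportional to the nuclear form factor. Let $j_1=2.4048$, $j_2=5.5201,\dots$ be the zeros of $J_0$. We assume that $T$ is positive, continuously differentiable and strictly decreasing, and that
\begin{equation}
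f(0,\bar q)\le0,\qquad-\frac{T'(b)}{T(b)}\ge\begin{cases}0.6\,\bar q,&b\ge4.5/\bar q,\\ 0.9\,\bar q,&b\ge j_2/\bar q.\end{cases} \label{cond}
\end{equation}
These conditions are verified for oxygen below. Lemma 2 and Theorems 3 and 4 hold for any profile and any value of $\bar q$ that satisfy them. We write $q_0\le\bar q$ for the first zero of the form factor, and set $\Lambda(\Delta)=1/T(j_2/\Delta)$.

\medskip\noindent{\bf Lemma 2.} {\it Fix $0<\Delta\le\bar q$ and put $\Lambda=\Lambda(\Delta)$. Then $f(\Lambda,\Delta)<0$. If $0\le\lambda<\lambda'\le\Lambda$ and $f(\lambda,\Delta)\le0$, then $f(\lambda',\Delta)<0$.}

\medskip\noindent{\it Proof.} Let $N(w)=1-e^{-\Lambda T(w/\Delta)}$. We first show that
\[
I(w)=\int_0^wdw'\,w'J_0(w')\,N(w')
\]
changes sign exactly once and has a negative limit. The primitive $wJ_1(w)$ of $wJ_0(w)$ equals $1.2485$, $-1.0398$ and $-1.8783$ at $w=j_1$, $4.5$ and $j_2$. By Eq.~(\ref{cond}), $N\ge1-\exp[-e^{0.6(j_2-4.5)}]>0.841$ for $w\le4.5$. Also $N>0.632$ for $w\le j_2$, and $N\le1$ everywhere. Thus $I$ rises on $(0,j_1)$, falls on $(j_1,j_2)$, and
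\[
I(j_2)<1.249-0.841\times2.288-0.632\times0.838<-1.20 .
\]

For $w=j_2+\xi$ with $\xi\ge0$, Eq.~(\ref{cond}) gives $N\le1-e^{-Z}\le Z-Z^2/2+Z^3/6$, where $Z=e^{-0.9\xi}$. The function $\phi=\sqrt w\,J_0$ solves $\phi''+(1+1/4w^2)\phi=0$. Comparison with a sine therefore gives $wJ_0\le1.879\,e^{0.1\xi}\sin\xi$ on $(j_2,j_3)$, an interval shorter than $\pi$. With $g(a)=\int_0^\pi d\xi\,e^{-a\xi}\sin\xi=(1+e^{-\pi a})/(1+a^2)$, this interval contributes at most
\[
1.879\,\big[g(0.8)-\tfrac12g(1.7)+\tfrac16g(2.6)\big]<1.04 .
\]
All later positive contributions come from $w>j_4=11.79$. Since $|wJ_0|\le\sqrt{2w/\pi}$ and $N\le Z$, they add up to less than $0.02$. Hence $I<-0.14$ for all $w\ge j_2$. In particular $f(\Lambda,\Delta)<0$. Let $b_*$ be the impact parameter at which $I(\Delta b)$ changes sign.

For $\lambda<\Lambda$ put $G_\lambda=n_\lambda/n_\Lambda$. Then $G_\lambda(0)=1$. Also $G_\lambda'>0$, because $n_\lambda'/n_\lambda=\lambda/(e^{\lambda y}-1)$ decreases with $\lambda$. Integration by parts gives
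\begin{equation}
\Lambda\Delta^2f(\lambda,\Delta)=I(\infty)+\int_0^\infty db\,|T'(b)|\,G_\lambda'\big(T(b)\big)\,I(\Delta b). \label{parts}
\end{equation}
For $\lambda<\lambda'<\Lambda$, the ratio $\chi=G'_{\lambda'}/G'_\lambda$ satisfies the Wronskian identity
\[
\chi'=\frac{n_\Lambda\,{\rm Wr}(n_\Lambda,n_\lambda,n_{\lambda'})}{{\rm Wr}(n_\Lambda,n_\lambda)^2}.
\]
If the numerator vanished at some $y>0$, a nontrivial combination of the three functions would have a triple zero there, in addition to its zero at $y=0$. This is impossible for a sum of four exponentials. The same count holds for $\lambda=0$, where $y$ replaces $e^{-\lambda y}$. So $\chi$ is strictly monotone. It falls from $\chi(0)=(\Lambda-\lambda')/(\Lambda-\lambda)<1$ to $\chi(\infty)=0$.

Let $\chi_*=\chi(T(b_*))$, which lies in $(0,1)$. By Eq.~(\ref{parts}),
\[
\Lambda\Delta^2\big[f(\lambda',\Delta)-\chi_*f(\lambda,\Delta)\big]=(1-\chi_*)\,I(\infty)+\int_0^\infty db\,|T'|\,G_\lambda'\,(\chi-\chi_*)\,I .
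\]
The factors $\chi-\chi_*$ and $I$ have opposite signs for all $b\neq b_*$. Both terms are negative, so $f(\lambda',\Delta)<\chi_*f(\lambda,\Delta)$. $\square$

\medskip\noindent{\bf Theorem 3.} {\it For every $\lambda>0$, the amplitude $f(\lambda,\cdot)$ has a first zero $q_1(\lambda)<q_0$. The function $q_1(\lambda)$ is strictly decreasing on $0<\lambda<\infty$.}

\medskip\noindent{\it Proof.} We have $f(\lambda,0)>0$. The function $\Lambda(\Delta)$ is continuous and strictly decreasing, and it diverges as $\Delta\to0$. If $\lambda\le\Lambda(q_0)$, Lemma 2 gives $f(\lambda,q_0)<0$. Otherwise $\lambda=\Lambda(\Delta)$ for some $\Delta<q_0$, and $f(\lambda,\Delta)<0$. In both cases $q_1(\lambda)<q_0$ and $\lambda<\Lambda(q_1(\lambda))$.

Let $\lambda'>\lambda$. If $\lambda'\le\Lambda(q_1(\lambda))$, Lemma 2 gives $f(\lambda',q_1(\lambda))<0$. Otherwise $\Lambda(q_1(\lambda'))>\lambda'>\Lambda(q_1(\lambda))$. In either case $q_1(\lambda')<q_1(\lambda)$. $\square$

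\medskip
We next include the integration over dipole sizes. We consider weights $W(r,\Delta)$ that are positive on an interval $0<r\le r_W$ and zero beyond it, for all $\Delta\le\bar q$. Let $\Delta_1[W]$ be the first zero of the amplitude (\ref{amp}).

\medskip\noindent{\bf Theorem 4.} {\it Suppose that $0<\sigma_{dp}\le\sigma_{\max}\le2\Lambda(\bar q)$ for all contributing dipoles.}

{\it (a) For every such weight, $q_1(\sigma_{\max}/2)\le\Delta_1[W]<q_0$.}

{\it (b) Let $\sigma_{dp}$ be continuous and strictly increasing in $r$. Suppose that $r_{W_2}\ge r_{W_1}$, and that $W_2/W_1$ is strictly increasing on $(0,r_{W_1}]$ for each $\Delta\le\bar q$. Then $\Delta_1[W_2]<\Delta_1[W_1]$.}

\medskip\noindent{\it Proof.} By Theorem 3, every dipole contributes positively for $\Delta<q_1(\sigma_{\max}/2)$. By Lemma 2, every dipole contributes negatively at $\Delta=q_0$. This proves (a).

For (b), set $\Delta=\Delta_1[W_1]$, and let $a(r)=\lambda f(\lambda,\Delta)$ with $\lambda=\sigma_{dp}(r)/2$. Since $\int dr\,W_1a=0$, Lemma 2 shows that $a$ is positive below some $r_*\in(0,r_{W_1})$ and negative above it. With $c_*=W_2(r_*)/W_1(r_*)$,
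\[
\int dr\,W_2\,a=\int dr\,(W_2-c_*W_1)\,a<0 .
\]
The same integral is positive at $\Delta=0$, so it has a zero before $\Delta_1[W_1]$. $\square$

\medskip
It remains to check Eq.~(\ref{cond}) for oxygen. With $\bar q=1.6$ fm$^{-1}$, we need $-T'/T\ge0.96$ fm$^{-1}$ for $b\ge2.8125$ fm, and $-T'/T\ge1.44$ fm$^{-1}$ for $b\ge3.450$ fm.

The shell-model density is proportional to $(1+1.544\,\ell^2/a_0^2)\,e^{-\ell^2/a_0^2}$, where $\ell$ is the distance from the centre and $a_0=1.833$ fm \cite{DeVries}. Its thickness is
\[
T=T(0)\,(1+\alpha u)\,e^{-u},\qquad u=b^2/a_0^2,\qquad\alpha=0.8713,\qquad T(0)=0.810\ {\rm fm}^{-2}.
\]
The form factor changes sign only at $q_0=2\sqrt{1+1/\alpha}/a_0=1.599$ fm$^{-1}$. The slope $-T'/T=(2b/a_0^2)[1-\alpha/(1+\alpha u)]$ increases with $b$.

For the Woods--Saxon density $\varrho=\varrho_0/(1+e^{(\ell-R)/a})$ we take $R=2.608$ fm and $a=0.513$ fm \cite{DeVries}, omitting the small third parameter of the fit. Then $\varrho_0=0.156$ fm$^{-3}$. The Fourier transform of $\varrho/\varrho_0$ is
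\[
\frac{4\pi^2a}{q\sinh\pi qa}\,\big[\pi a\coth(\pi qa)\sin qR-R\cos qR\big]+{\cal R}.
\]
Here ${\cal R}$ is the transform of $(1+e^{(\ell+R)/a})^{-1}$, so $|{\cal R}|\le8\pi a^3e^{-R/a}<0.022$ fm$^3$. At $q=\bar q$ the first term is $-0.113$ fm$^3$, and hence $f(0,\bar q)<0$.

To bound the slope, let $\kappa=-\varrho'(b)/\varrho(b)$, which increases with $b$. Then $-T'/T\ge\kappa\langle b/\ell\rangle$, where the average is taken along the beam direction with weight $\varrho$. Both $b/\ell$ and $\varrho\,e^{\kappa\ell}$ decrease for $\ell\ge b$. By Chebyshev's integral inequality, the average is at least its value $K_0(\kappa b)/K_1(\kappa b)$ for the weight $e^{-\kappa\ell}$. Using Eq.~(\ref{seg}) and $\varrho\le\varrho_0e^{(R-\ell)/a}$, we find
\[
-\frac{T'}T\ge\frac{\kappa^2b}{\frac12+\sqrt{\frac14+\kappa^2b^2}},\qquad T\le2\varrho_0\,e^{R/a}\,b\,K_1(b/a).
\]
The first bound increases with $b$. Table I shows that both densities satisfy Eq.~(\ref{cond}).

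\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & $-T'/T$ at 2.8125 fm & $-T'/T$ at 3.450 fm & $2\Lambda(\bar q)$\\
\hline
Required & $0.96$ & $1.44$ & \\
Shell model & $>1.19$ & $>1.61$ & $>208$ mb\\
Woods--Saxon & $>1.00$ & $>1.49$ & $>188$ mb\\
\hline
\end{tabular}
\caption{Logarithmic slopes of the oxygen thickness (in fm$^{-1}$), and the largest dipole cross section allowed in Theorem 4.}
\end{table}

Theorem 4 therefore applies whenever $\sigma_{dp}\le180$ mb. This restriction is mild. In IP-Sat with $B=4$ GeV$^{-2}$, such a cross section requires $\Omega>5\times10^3$.

\medskip\noindent{\bf Corollary.} {\it Take either oxygen density and the Gaus-LC overlaps for $r\le3.75$ fm, including the non-forward phase. Let $\sigma_{dp}\le180$ mb be any continuous dipole cross section that is strictly increasing in $r$.}

{\it (a) At equal $x$, $\;|t_1^\rho|<|t_1^{J/\Psi}|<q_0^2<0.1$ GeV$^2$.}

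{\it (b) Suppose that $\sigma_{dp}$ depends only on $rQ_s(x)$ (geometric scaling \cite{GS}), with $Q_s$ strictly increasing as $x$ decreases. Then $|t_1|$ decreases strictly with the $\gamma O$ energy for both mesons. The ordering in (a) then also holds at equal energy, and in each term of Eq.~(\ref{upc}) at equal rapidity.}

\medskip\noindent{\it Proof.} Part (a) follows from Lemma 1 and Theorem 4. Multiplying $Q_s$ by $\nu>1$ is equivalent to replacing $W(r,\Delta)$ by $W(r/\nu,\Delta)/\nu$. By Lemma 1(b), the ratio of the new weight to the old one is strictly increasing, so Theorem 4(b) applies. The last statement follows because $x$ is smaller for the $\rho$ at equal energy or rapidity. $\square$

\medskip
Some assumption on the evolution is needed in (b). Suppose that $\sigma_{dp}$ is raised slightly, and only for very small dipoles. For these dipoles $\partial_\lambda(\lambda f)$ is close to $f(0,\Delta)$, which is positive on $[0,\Delta_1]$ because $\Delta_1<q_0$. The amplitude then increases on that whole interval, and the dip moves {\it outwards}.

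For a model without exact scaling, Theorem 4(b) provides a test. Define $\varphi(r)\ge r$ by $\sigma_{dp}(x',r)=\sigma_{dp}(x,\varphi(r))$. The dip at $x'$ precedes the dip at $x$ if $W(r,\Delta)/[\varphi'(r)W(\varphi(r),\Delta)]$ is strictly increasing in $r$.

The size of the shift follows from an expansion in $\sigma_{dp}$. For the shell model, with $\tau=a_0^2\Delta^2/4$, the transform of $(1+\alpha u)e^{-u}$ is $(1+\alpha-\alpha\tau)e^{-\tau}$. At its zero $\tau_0=1+1/\alpha$, the transform of $(1+\alpha u)^2e^{-2u}$ equals $e^{-\tau_0/2}[8+(1+\alpha)^2]/32$. To first order,
\begin{equation}
1-\frac{|t_1|}{q_0^2}\simeq\frac{8+(1+\alpha)^2}{128\,(1+\alpha)}\,e^{\tau_0/2}\,T(0)\,\sigma_{\rm eff}=0.011\,\frac{\sigma_{\rm eff}}{\rm mb},\qquad\sigma_{\rm eff}=\frac{\langle\sigma_{dp}^2\rangle}{\langle\sigma_{dp}\rangle},
\end{equation}
where the averages use $W(r,q_0)$. Theorem 4(a) guarantees that higher orders cannot reverse the sign of this shift.

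We close with a comment on measurements. Our statements apply to each term of Eq.~(\ref{upc}) separately. In $OO$ collisions the two terms have the same first zero at $Y=0$. Under the assumptions of part (b) of the Corollary, these zeros move in {\it opposite} directions as $|Y|$ grows. The inward motion with rapidity described in Ref.~\cite{GMS} is thus guaranteed for the high-energy term, while the minimum of the sum also depends on the photon fluxes. The photon transverse momentum and incoherent production will partly fill the dip \cite{MSS,MRSSZ}. A test of the ordering should therefore use the extracted coherent $\gamma O$ cross section.

\section{Summary}

We have proved, for classes of dipole models, the ordering of the diffractive dips that Refs.~\cite{GMS,AR} found numerically. For oxygen, the first zero of the dipole amplitude recedes monotonically at every opacity. After the integration over dipole sizes with any positive overlap, it stays below the zero of the nuclear form factor, provided that $\sigma_{dp}\le180$ mb. With Gaus-LC wave functions, the $\rho$ dip precedes the $J/\Psi$ dip for any such cross section that increases with the dipole size, and both recede with energy under geometric scaling. For the IP-Sat proton there are infinitely many dips. Within the class (\ref{class}) all of them recede, and the first obeys the sharp bounds (\ref{speed}).

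For oxygen, the order of the two dips at equal $x$ does not depend on whether $\sigma_{dp}$ itself saturates. Only the size of the shifts can discriminate between dipole--proton models. A reversed order would instead point to a failure of the wave functions or of the nuclear description (\ref{gg}).

Several cases remain open. The proton theorems omit the non-forward phase and do not cover the bCGC profile. For oxygen, we have not verified the hypotheses of Theorem 4 for the Boosted Gaussian overlap, or for the scaling violations of the fitted IP-Sat and bCGC models. Fluctuating nucleon configurations are also not included.

\end{document}
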